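\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{A pointwise proof of the Liouville theorem for a\\ $p$-Laplace equation on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Liouville theorem of Ma, Wei, Wu and Zhu for
$$\Delta_p u-\lambda u^{p-1}+u^{q-1}=0,\qquad 1<p<2,\quad p<q<\tfrac{np}{n-p},$$
on a closed $n$-manifold with $\Ric\geqslant(n-1)g$, in their full range of $\lambda$. The proof examines a maximum point of one nonnegative function and shows that the function vanishes there. It needs neither an Obata-type integral identity nor second-order regularity across the critical set of $u$.
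\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a closed Riemannian manifold and $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$. For $1<p<n$, put $p^*=\frac{np}{n-p}$ and $p_*=\frac{(n-1)p}{n-p}$. V\'eron \cite{Ver92} asked for which $\lambda$ and $q\in(p,p^*)$ the equation
\begin{equation}\label{eq}
\Delta_p u-\lambda u^{p-1}+u^{q-1}=0
\end{equation}
has no nonconstant positive solution. The case $p=2$ goes back to Bidaut-V\'eron and V\'eron \cite{BV91}. Ma, Wei, Wu and Zhu \cite{MWWZ} showed that nonconstant solutions exist for all $\lambda>0$ when $p>2$. Their main result concerns $p<2$, and the purpose of this paper is to prove it more simply.

\begin{theorem}[{\cite[Theorem 1.1]{MWWZ}}]\label{thm}
Let $(M^n,g)$ be closed, with $n\geqslant2$ and $\Ric\geqslant(n-1)g$. Given $1<p<2$ and $p<q<p^*$, set
\begin{equation}\label{S}
B=\frac{(p_*-1)(q-1)(p^*-q)}{(p^*-1)^2},\qquad
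S_{p,q}=\frac{q-p}{2}\Big(\frac pn\Big)^{\frac p2}\Big(\frac{2-p}{B}\Big)^{\frac{2-p}{2}}.
\end{equation}
If $0<\lambda<S_{p,q}^{-1}$ and $u$ is a positive solution of \eqref{eq}, then $u\equiv\lambda^{\frac1{q-p}}$.
\end{theorem}

The proof in \cite{MWWZ} follows the vector-field method of Obata \cite{Oba71} and Serrin and Zou \cite{SZ02}. One computes the divergence of a nonsymmetric trace-free tensor $E_{ij}$, derives a weighted differential identity, proves that $E_{ij}E^{ji}\geqslant0$, and integrates over $M$. The identity is computed where $\nabla u\neq0$, so the last step also requires second-order regularity across the critical set, notably $|\nabla u|^{p-2}\nabla u\in H^1$, and an approximation argument.

We avoid these steps by looking at a maximum point $x_0$ of the function $P\geqslant0$ defined in \eqref{P}. Differentiating along one gradient line of $u$ shows that $\nabla u(x_0)=0$. Estimating the flux through small spheres about $x_0$ then shows that $u(x_0)=\lambda^{1/(q-p)}$. Together these say that $\max P=0$.

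The use of such $P$-functions is classical; see Weinberger \cite{Wei71} and Payne and Philippin \cite{PP79}. For $p=2$, Wang \cite{Wan22} treated the critical case of the theorem in \cite{BV91} by the maximum principle, and Cai \cite{Cai25} reached the subcritical case by adding an integral inequality. Lu \cite{Lu23} used the maximum principle for the semilinear Lane--Emden equation in the whole subcritical range. Applying a sharp gradient bound on small balls about an extremum is a device from eigenvalue comparison \cite{BQ00,Val12}, and a bound on a $P$-function is also integrated along geodesics in \cite[Section 4]{HSW26}. From \cite{MWWZ} we take the choice of exponent in $P$ and the concluding use of Young's inequality. Indeed, $\nabla_jP$ is a positive multiple of their $E_{ij}u^i$, although neither this fact nor any result of \cite{MWWZ} is used below.

As in \cite{MWWZ}, a solution means a positive $u\in W^{1,p}(M)\cap L^\infty(M)$ satisfying \eqref{eq} weakly. We need two classical facts about it.
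\begin{enumerate}
\item \textbf{Continuity of the gradient.} We have $u\in C^{1,\theta}(M)$ for some $\theta\in(0,1)$ \cite{DiB83,Tol84}. (By Harnack's inequality \cite{Tru67}, positivity almost everywhere and everywhere are equivalent.)
\item \textbf{Smoothness at regular points.} On the open set $\{\nabla u\neq0\}$ the equation is locally uniformly elliptic, so $u$ is smooth there by standard elliptic theory.
\end{enumerate}

Section \ref{sec:proof} contains the whole proof: a classical inequality for level sets, followed by one lemma for each of the two assertions about $x_0$.

\section{The maximum of a $P$-function: proof of Theorem \ref{thm}}\label{sec:proof}

Assume the hypotheses of Theorem \ref{thm}. Write \eqref{eq} as $-\Delta_pu=f(u)$, where $f(\tau)=\tau^{q-1}-\lambda\tau^{p-1}$, and put
$$\kappa=\lambda^{\frac1{q-p}},\qquad p'=\frac p{p-1},\qquad b=\frac{q-1}{n+p'},\qquad a=(n-1)p'b.$$
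Consider the continuous function
\begin{equation}\label{P}
P=\frac n{p'}\,u^{-a}|\nabla u|^p+\int_\kappa^u\tau^{-a}f(\tau)\,d\tau,
\end{equation}
and fix a point $x_0\in M$ at which it attains its maximum.

Where $\nabla u\neq0$, let $\nu=\nabla u/|\nabla u|$, and let $h=\frac1{n-1}\Div\nu$ be the mean curvature of the level sets. A dot denotes differentiation along $\nu$. The first lemma is a case of the usual variation formula for mean curvature, and does not involve the equation.

\begin{lemma}\label{lem:riccati}
If $\nabla u(x_0)\neq0$, then $\dot h+h^2\leqslant-1$ at $x_0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the level set of $u$ through $x_0$. By \eqref{P}, the restriction of $|\nabla u|$ to $\Sigma$ is largest at $x_0$. The field $Z=\nabla_\nu\nu$ is the tangential gradient of $\log|\nabla u|$, and $\langle\nabla_\nu Z,\nu\rangle=-|Z|^2$. Hence $\Div Z=\Delta_\Sigma\log|\nabla u|-|Z|^2\leqslant0$ at $x_0$. On the other hand, commuting derivatives gives
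$$\Div Z=(n-1)\dot h+\nabla_i\nu^j\,\nabla_j\nu^i+\Ric(\nu,\nu)\geqslant(n-1)(\dot h+h^2+1),$$
because the middle term is the sum of the squared principal curvatures of $\Sigma$.
\end{proof}

The next step is calculus in one variable.

\begin{lemma}\label{lem:gradient}
We have $\nabla u(x_0)=0$.
\end{lemma}

\begin{proof}
Suppose not. Near $x_0$, set
$$s=|\nabla u|^{p-1},\qquad t=\frac{|\nabla u|}{u}=\frac{\dot u}{u},\qquad y=\frac{f(u)}{ns}.$$
The equation $\Div(s\nu)=-f(u)$ reads $\dot s/s=-(n-1)h-ny$. Since $|\nabla u|^p=s^{p'}$,
$$\dot P=nu^{-a}s^{p'}\Big(\frac{\dot s}{s}-(n-1)bt+y\Big)=-n(n-1)u^{-a}s^{p'}(h+bt+y).$$
At $x_0$ we have $\dot P=0$ and $\ddot P\leqslant0$, that is,
\begin{equation}\label{max}
y=-(h+bt),\qquad \dot h+b\dot t+\dot y\geqslant0.
\end{equation}
In particular, $\dot s/s=h+nbt$ at $x_0$. Now differentiate $t=s^{p'-1}/u$ and $y$, using $uf'(u)=(q-1)f(u)+\lambda(q-p)u^{p-1}$ and $q-1=(n+p')b$. At $x_0$ this gives
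\begin{align*}
b\dot t&=(p'-1)\,bt\,(h+nbt)-bt^2,\\
\dot y&=y\Big((q-1)t-\frac{\dot s}{s}\Big)+\frac{\lambda(q-p)}{n}t^{2-p}
=(h+bt)(h-p'bt)+\frac{\lambda(q-p)}{n}t^{2-p}.
\end{align*}
In the sum of these two lines the terms in $ht$ cancel. The coefficient of $t^2$ is
$$-b\big(1-(np'-n-p')b\big)=-b\,\frac{p^*-q}{p^*-1}=-\frac Bn,$$
because $\frac{n+p'}{np'-n-p'}=p^*-1$ and $\frac n{n+p'}=\frac{p_*-1}{p^*-1}$. Thus \eqref{max} becomes
$$0\leqslant n(\dot h+h^2)-Bt^2+\lambda(q-p)t^{2-p}.$$
By Lemma \ref{lem:riccati} and Young's inequality with weights $\frac p2$ and $\frac{2-p}2$,
$$\lambda(q-p)t^{2-p}\geqslant n+Bt^2\geqslant\Big(\frac{2n}p\Big)^{\frac p2}\Big(\frac{2Bt^2}{2-p}\Big)^{\frac{2-p}2}=\frac{q-p}{S_{p,q}}\,t^{2-p}.$$
As $t>0$, this contradicts $\lambda<S_{p,q}^{-1}$.
\end{proof}

It remains to find $u_0:=u(x_0)$. Because $p<2$, the function $u$ turns out to vary by only $o(r^2)$ on a ball of radius $r$ about $x_0$, whereas curvature affects the ball at order $r^2$.

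\begin{lemma}\label{lem:value}
We have $f(u_0)=0$.
\end{lemma}

\begin{proof}
For small $r>0$, let $D_r$ be the closed geodesic ball of radius $r$ about $x_0$. Let $K_r$ be the maximum of $(\sigma/\tau)^a|f(\tau)|$ over $\sigma,\tau$ in the interval $u(D_r)$. Since $P\leqslant P(x_0)$ and $\nabla u(x_0)=0$,
$$|\nabla u|^p\leqslant\frac{p'}n\,u^a\int_u^{u_0}\tau^{-a}f(\tau)\,d\tau\leqslant C_r|u-u_0|\quad\text{on }D_r,\qquad C_r:=\frac{p'K_r}{n}.$$
So for each $\varepsilon>0$, the Lipschitz function $(|u-u_0|+\varepsilon)^{1/p'}$ has slope at most $C_r^{1/p}/p'$ along the radii of $D_r$. Letting $\varepsilon\to0$, we find that on $D_r$
\begin{equation}\label{growth}
|u-u_0|^{1/p'}\leqslant\frac{C_r^{1/p}}{p'}\,r,\qquad\text{and hence}\qquad
|\nabla u|^{p-1}\leqslant\big(C_r|u-u_0|\big)^{1/p'}\leqslant\frac{K_r}{n}\,r.
\end{equation}
Test the equation with $\min\{1,(r-d(x_0,\cdot))_+/\varepsilon\}$ and let $\varepsilon\to0$. Since $\nabla u$ is continuous, we obtain
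\begin{equation}\label{flux}
\Big|\frac1{|D_r|}\int_{D_r}f(u)\Big|\leqslant\frac1{|D_r|}\int_{\partial D_r}|\nabla u|^{p-1}\leqslant K_r\,\frac{r|\partial D_r|}{n|D_r|}.
\end{equation}

Now let $r\to0$. As $C_r$ is bounded and $p'>2$, \eqref{growth} gives $u-u_0=o(r^2)$ uniformly on $D_r$. Hence $K_r$ and the left side of \eqref{flux} are both $|f(u_0)|+o(r^2)$. Let $R\geqslant n(n-1)$ be the scalar curvature at $x_0$. The standard expansion $|\partial D_r|=|\mathbb S^{n-1}|r^{n-1}\big(1-\frac R{6n}r^2+o(r^2)\big)$ (see \cite{Gra73}) and its integral give
$$\frac{r|\partial D_r|}{n|D_r|}=1-\frac{R}{3n(n+2)}\,r^2+o(r^2).$$
Therefore \eqref{flux} reduces to $R\,|f(u_0)|\,r^2\leqslant o(r^2)$, which forces $f(u_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $\tau>0$, $f(\tau)$ has the sign of $\tau-\kappa$. Hence $P>0$ wherever $u\neq\kappa$. By Lemmas \ref{lem:gradient} and \ref{lem:value}, $\nabla u(x_0)=0$ and $u(x_0)=\kappa$, so $\max_MP=P(x_0)=0$. It follows that $u\equiv\kappa$.
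\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BQ00} D. Bakry and Z. Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, \emph{Adv. Math.} 155 (2000), 98--153.

\bibitem{BV91} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, \emph{Invent. Math.} 106 (1991), 489--539.

\bibitem{Cai25} X. Cai, A note on Wang's conjecture for harmonic functions with nonlinear boundary condition, arXiv:2509.02978.

\bibitem{DiB83} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.

\bibitem{Gra73} A. Gray, The volume of a small geodesic ball of a Riemannian manifold, \emph{Michigan Math. J.} 20 (1973), 329--344.

\bibitem{HSW26} J. He, L. Sun and Y. Wang, Rigidity for the critical $p$-Laplace equation on Riemannian manifolds, arXiv:2612.13249.

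\bibitem{Lu23} Z. Lu, Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited, arXiv:2308.14026.

\bibitem{MWWZ} X.-N. Ma, W. Wei, T. Wu and H. Zhu, Liouville theorem for a class of $p$-Laplace type equations on manifolds, arXiv:2608.19704.

\bibitem{Oba71} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, \emph{J. Differential Geom.} 6 (1971), 247--258.

\bibitem{PP79} L. E. Payne and G. A. Philippin, Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature, \emph{Nonlinear Anal.} 3 (1979), 193--211.

\bibitem{SZ02} J. Serrin and H. Zou, Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities, \emph{Acta Math.} 189 (2002), 79--142.

\bibitem{Tol84} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

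\bibitem{Tru67} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.

\bibitem{Val12} D. Valtorta, Sharp estimate on the first eigenvalue of the $p$-Laplacian, \emph{Nonlinear Anal.} 75 (2012), 4974--4994.

\bibitem{Ver92} L. V\'eron, Some existence and uniqueness results for solution of some quasilinear elliptic equations on compact Riemannian manifolds, in \emph{Differential Equations and Its Applications (Budapest, 1991)}, Colloq. Math. Soc. J\'anos Bolyai 62, North-Holland, 317--352.

\bibitem{Wan22} X. Wang, Uniqueness results on a geometric PDE in Riemannian and CR geometry revisited, arXiv:2106.07126.

\bibitem{Wei71} H. F. Weinberger, Remark on the preceding paper of Serrin, \emph{Arch. Rational Mech. Anal.} 43 (1971), 319--320.

\end{thebibliography}

\end{document}
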